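\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{Recognising the $f$-vectors of $d$-polytopes is NP-hard for odd $d\ge 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for each fixed odd $d\ge 9$, it is NP-hard to decide whether a vector of integers is the $f$-vector of a $d$-dimensional polytope. This confirms a conjecture of Nevo in these dimensions. Thus, unless $\mathrm{P}=\mathrm{NP}$, the $f$-vectors of general polytopes have no efficiently checkable description, in contrast with those of 3-polytopes and of simplicial polytopes.

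In the same dimensions, it is NP-hard to find the minimum number of facets compatible with given numbers of faces of dimension at most $d-3$. For flag vectors, the recognition problem is NP-hard in every dimension $d\ge 9$.
\end{abstract}

\maketitle

\section{Introduction}

All polytopes in this paper are convex. The \emph{$f$-vector} of a $d$-polytope is the sequence $(f_0,\ldots,f_{d-1})$, where $f_k$ counts its $k$-faces; we set $f_{-1}:=1$. We write $[a\ldots b]$ for the set of integers from $a$ to $b$.

A central problem about polytopes is to describe their $f$-vectors \cite[Ch.~10]{Gru03}. Steinitz \cite{Ste06} solved it for $d=3$, and the $g$-theorem of Billera and Lee \cite{BilLee81} and Stanley \cite{Sta80} solves it for simplicial polytopes. For general polytopes it is open in every dimension $d\ge4$, and much of the effort has gone into lower bounds. Xue \cite{Xue21} proved Gr\"unbaum's lower bound conjecture for $d$-polytopes with at most $2d$ vertices. Lower bound theorems followed for $2d+1$ vertices \cite{PinYos22,Xue24}, for $2d+2$ vertices \cite{PTWY24}, and for up to $3d-1$ vertices \cite{PinWan25}. Hinman \cite{Hin23,Hin24} found the best linear bounds on $f_k$ in terms of $f_0$ or $f_{d-1}$.

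Arithmetic enters these results as soon as there are more than $2d$ vertices. Pineda-Villavicencio, Tritama, Wang, and Yost \cite{PTWY24} obtained two lower bounds for $2d+2$ vertices, according as the polytope has $d+2$ facets or more. They observed that, for $d\ge4$, the first case occurs exactly when $d+1$ is composite. One may ask whether such phenomena are isolated, so that a usable description of all $f$-vectors could still emerge, or whether they are inherent in the problem.

Sj\"oberg and Ziegler \cite{SjoZie19} showed that, for $d\ge 6$, the $f$-vectors of $d$-polytopes are not the lattice points of a semialgebraic set. However, the same is true of simplicial $d$-polytopes, for which the $g$-theorem gives a polynomial-time test. Nevo proposed computational complexity as a way to tell the two classes apart. Throughout, the dimension is fixed and integers are written in binary.

\begin{conjecture}[Nevo {\cite{Nev20}}]\label{conj:nevo}
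For each $d\ge4$, it is NP-hard to decide whether a given vector is the $f$-vector of a $d$-polytope.
\end{conjecture}

To our knowledge, no case of this conjecture was known. Recall that the \emph{flag vector} of a $d$-polytope records, for each $S\subseteq[0\ldots d-1]$, the number of chains of faces whose set of dimensions is $S$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
The following problems are NP-hard under deterministic polynomial-time many-one reductions.
\begin{enumerate}[{\rm (i)}]
\item For each odd $d\ge 9$, deciding whether a given vector is the $f$-vector of a $d$-polytope.
\item For each $d\ge 9$, deciding whether a given vector is the flag vector of a $d$-polytope.
\end{enumerate}
Both statements remain true if $d$-polytopes are replaced by any class of Eulerian lattices of rank $d+1$ that contains the face lattices of all $d$-polytopes.
\end{theorem}

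Part (i) rules out any description of the $f$-vectors of 9-polytopes that can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, it also rules out any complete list of necessary conditions whose violations have short certificates. The last sentence of the theorem covers strongly regular CW spheres, and so the difficulty is not caused by questions of geometric realisability. There is also a consequence for lower bounds.

\begin{corollary}\label{cor:min}
For each odd $d\ge9$, the following is NP-hard: given integers $f_0,\ldots,f_{d-3}$ and $n$, decide whether some $d$-polytope with these face numbers has at most $n$ facets.
\end{corollary}

We do not settle Conjecture~\ref{conj:nevo} for even $d$, nor for $d=5,7$; see Remark~\ref{rem:limits}.

The proof of Theorem~\ref{thm:main} has two parts. In Section~\ref{sec:neighbourly} we isolate a family of vectors that can only be $f$-vectors of neighbourly $(2m+1)$-polytopes. Such a vector is an $f$-vector exactly when $m$ associated integers are the first $m$ power sums of a multiset of positive integers (Theorem~\ref{thm:neighbourly}). In Section~\ref{sec:main-proof} we show that this question about power sums is NP-hard for each $m\ge 4$ (Theorem~\ref{thm:power}). For this we encode quadratic congruences, whose hardness is due to Manders and Adleman \cite{ManAdl78}.

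\section{Neighbourly polytopes of odd dimension}\label{sec:neighbourly}

A finite graded lattice is \emph{Eulerian} if each interval of positive length has equally many elements of odd and even rank. Face lattices of polytopes are Eulerian, and we use the same vocabulary for both: an element of rank $k+1$ is a $k$-face, and the atoms are the vertices. Every face is the join of its vertices, so we identify it with its vertex set. A face is a \emph{simplex} if all its subsets are faces. The lattice is \emph{$m$-neighbourly} if every set of at most $m$ vertices is a face.

For a vector $(f_0,\ldots,f_{e-1})$, define $h_0,\ldots,h_e$ by
\begin{equation}\label{eq:h}
\sum_{j=0}^{e}h_jx^j=\sum_{i=0}^{e}f_{i-1}x^i(1-x)^{e-i},
\end{equation}
and put $g_j:=h_j-h_{j-1}$. We use this definition whether or not the faces are simplices, and we need two standard facts.
\begin{enumerate}[{\rm (a)}]
\item For $m\le e$, we have $f_{i-1}=\binom{n}{i}$ for all $i\in[0\ldots m]$ if and only if $h_j=\binom{n-e+j-1}{j}$ for all $j\in[0\ldots m]$.
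\item The proper faces of an Eulerian lattice of rank $e+1$, if they are all simplices, satisfy the Dehn--Sommerville equations $h_j=h_{e-j}$ \cite{Kle64}.
\end{enumerate}
The next lemma is classical for polytopes \cite[Sec.~7.1]{Gru03}.

\begin{lemma}\label{lem:neighbourly}
Let $L$ be an Eulerian lattice with $n>m$ vertices. Then $f_{m-1}(L)\le\binom nm$. If equality holds, then so do the following.
\begin{enumerate}[{\rm (i)}]
\item $L$ is $m$-neighbourly, and each face of dimension at most $2m-1$ is a simplex.
\item A $2m$-face $F$ with $2m+1+r$ vertices has $g_j(F)=\binom{r+j-1}{j}$ for $j\in[1\ldots m]$. In particular, these numbers vanish when $r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $(m-1)$-face is the join of some $m$ vertices: take a maximal chain below the face and pick one new vertex at each step. This gives the inequality. In the case of equality, the $m$-sets of vertices have distinct joins, all of dimension $m-1$. Hence the $(m-1)$-faces are exactly the $m$-sets. Intersecting them shows that $L$ is $m$-neighbourly.

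Let $F$ be a minimal face that is not a simplex, say of dimension $e\ge m$ and with $v$ vertices. Its proper faces are simplices, and $v\ge e+2$. By (a), $h_0(F)<h_1(F)<\cdots<h_m(F)$. By (b), $h_m(F)=h_{e-m}(F)$, and so $e-m\ge m$. This proves (i). For (ii), fact (a) gives $h_j(F)=\binom{r+j}{j}$ for $j\in[0\ldots m]$.
\end{proof}

Let $m\ge2$ and $d=2m+1$. For an integer $n$ and a vector $G=(G_1,\ldots,G_m)\in\Z^m$, let $\varphi(n,G)$ be the vector $(f_0,\ldots,f_{d-1})$ determined, through \eqref{eq:h} with $e=d$, by $h_0=h_d=1$ and
\begin{equation}\label{eq:phi}
h_j=\binom{n-d+j-1}{j},\qquad h_{d-j}=h_j-G_j,\qquad\text{for $j\in[1\ldots m]$}.
\end{equation}
For instance, $\varphi(n,0)$ is the $f$-vector of the cyclic $d$-polytope with $n$ vertices.

\begin{theorem}\label{thm:neighbourly}
Let $d=2m+1\ge5$, let $G\in\Z^m$ with $G_1\ge0$, and let $n\ge(d+1)(G_1+1)$. The following are equivalent.
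\begin{enumerate}[{\rm (i)}]
\item $\varphi(n,G)$ is the $f$-vector of a $d$-polytope.
\item $\varphi(n,G)$ is the $f$-vector of an Eulerian lattice of rank $d+1$.
\item There are positive integers $r_1,\ldots,r_t$, with $t\ge0$, such that
\begin{equation}\label{eq:G}
G_j=\sum_{i=1}^{t}\binom{r_i+j-1}{j}\qquad\text{for each $j\in[1\ldots m]$}.
\end{equation}
\end{enumerate}
\end{theorem}

Neighbourly polytopes with one nonsimplex facet were studied in \cite{NPUY20}. The theorem follows from two lemmas that allow any number of such facets.

\begin{lemma}\label{lem:formula}
Let $L$ be an Eulerian lattice of rank $d+1=2m+2$ with $n$ vertices and $f_{m-1}(L)=\binom nm$. Suppose that its nonsimplex facets have $d+r_1,\ldots,d+r_t$ vertices. Then the $f$-vector of $L$ is $\varphi(n,G)$, with $G$ given by \eqref{eq:G}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neighbourly} and (a), the numbers $h_1(L),\ldots,h_m(L)$ are as in \eqref{eq:phi}, and all faces below the facets are simplices. Replace each facet $F$ by the cone over its boundary, with a new apex. This gives a simplicial complex $S$. It is Eulerian: the replacement preserves the alternating count of faces above each remaining face, and the link of the new apex is the boundary of $F$.

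In the right-hand side of \eqref{eq:h}, the replacement of $F$ removes a term $x^d$ and adds $x\sum_jh_j(F)x^j$. Hence $h_d(S)=h_d(L)$ and
\[
h_j(S)=h_j(L)+\sum_Fh_{j-1}(F)\qquad\text{for $j\in[1\ldots 2m]$},
\]
where $F$ runs over the facets of $L$. Applying (b) to $S$ and to each $F$, we obtain $h_d(L)=1$ and, for $j\in[1\ldots m]$,
\[
h_j(L)-h_{d-j}(L)=\sum_F\bigl(h_{2m-j}(F)-h_{j-1}(F)\bigr)=\sum_Fg_j(F).
\]
The last sum is $G_j$ by Lemma~\ref{lem:neighbourly}(ii).
\end{proof}

\begin{lemma}\label{lem:construction}
Let $d=2m+1$, let $r_1,\ldots,r_t$ be positive integers, and let $n\ge d+1+\sum_i(d+r_i)$. There is an $m$-neighbourly $d$-polytope with $n$ vertices that has exactly $t$ nonsimplex facets, with $d+r_1,\ldots,d+r_t$ vertices.
\end{lemma}

\begin{proof}
Choose pairwise disjoint sets of real numbers $B_1,\ldots,B_k$, called \emph{blocks}, with $n$ elements in total and with $B_i\subset(i-\frac12,i+\frac12)$. Take $|B_i|=d+r_i$ for $i\le t$ and $|B_i|=1$ for $i>t$. Given polynomials $q_1,\ldots,q_k$ of degree at most $2m$, define
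\[
z(s):=\bigl(s,s^2,\ldots,s^{2m},q_i(s)\bigr)\in\R^d\qquad\text{for $s\in B_i$}.
\]
We choose the polynomials so that
\begin{enumerate}[{\rm (1)}]
\item $q_i(s)>q_j(s)$ whenever $s\in B_i$ and $j\ne i$, and
\item any $d+1$ points $z(s)$ that do not all come from one block are affinely independent.
\end{enumerate}
Condition (1) is open, and it holds for $q_i(s)=2is-i^2$. For (2), consider such a set $T$ of $d+1$ parameters. The points $(s,\ldots,s^{2m})$ with $s\in T$ have a unique affine dependence up to scaling, and all its coefficients are nonzero. The points $z(s)$ are dependent only if their last coordinates satisfy this dependence, which is a linear equation in $(q_1,\ldots,q_k)$. Some block $B_i$ meets $T$ in at least one and at most $2m+1$ elements, and $q_i$ can take arbitrary values there. Thus the equation is nontrivial, and a small generic perturbation achieves both (1) and (2).

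Let $P$ be the convex hull of the $n$ points. It is $d$-dimensional by (2). For a set $\sigma$ of at most $m$ parameters, the polynomial $\prod_{u\in\sigma}(s-u)^2$ is an affine function of $z(s)$ that vanishes on $\sigma$ and is positive at the other parameters. Hence $P$ has $n$ vertices and is $m$-neighbourly.

By (1), the last coordinate of $z(s)$ minus $q_i(s)$ is an affine function of $z(s)$ that vanishes on $B_i$ and is positive on the other blocks. For $i\le t$ the face so defined has dimension $2m$, and it is therefore a facet with $d+r_i$ vertices. Finally, by (2), the vertices of any facet with more than $d$ vertices come from a single block. So there are no other nonsimplex facets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighbourly}]
Clearly (i) implies (ii). By (a), a lattice as in (ii) has $n$ vertices and $f_{m-1}=\binom nm$. Since $\varphi(n,G)$ determines $G$, Lemma~\ref{lem:formula} gives (iii). If (iii) holds, then $\sum_i(d+r_i)\le(d+1)G_1$, and Lemmas~\ref{lem:construction} and~\ref{lem:formula} give (i).
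\end{proof}

\section{Power sums and auxiliary results}\label{sec:auxiliary}

Fix $m$, and write $v(r):=(r,r^2,\ldots,r^m)$. Let $\Lambda\subseteq\Z^m$ be the group generated by the vectors $v(r)$ with $r\ge1$. Call a vector \emph{representable} if it equals $\sum_{r\in R}v(r)$ for some finite multiset $R$ of positive integers; the elements of $R$ are its \emph{parts}.

The polynomials $\binom{r+j-1}{j}$, for $j\in[1\ldots m]$, form a basis of the polynomials in $r$ of degree at most $m$ with no constant term. Hence there is an invertible rational matrix $M$, depending only on $m$, with
\[
Mv(r)=\Bigl(\tbinom{r+j-1}{j}\Bigr)_{j\in[1\ldots m]}\qquad\text{for all $r$}.
\]
It maps $\Lambda$ into $\Z^m$, and $p$ is representable if and only if $G=Mp$ has the form \eqref{eq:G}. The arithmetic core of the paper is the next result.

\begin{theorem}\label{thm:power}
For each $m\ge4$, it is NP-hard to decide whether a given vector of $\Lambda$ is representable.
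\end{theorem}

We need two lemmas, both proved in Section~\ref{sec:arithmetic}. The first is a version, with a gap, of the theorem of Manders and Adleman \cite{ManAdl78} on quadratic congruences.

\begin{lemma}\label{lem:gap}
Let $C$ be a fixed positive integer. Given integers $\beta>\gamma\ge0$ and $Y\ge1$, it is NP-hard to distinguish between the following cases.
\begin{enumerate}[{\rm (i)}]
\item The equation $x^2=\gamma+\beta y$ has an integer solution with $|y|\le Y$.
\item It has no integer solution with $|y|\le CY$.
\end{enumerate}
\end{lemma}

The second lemma says that small parts can absorb any small error.

\begin{lemma}\label{lem:absorb}
There is a constant $c$, depending only on $m$, with the following property. Given an integer $K\ge1$, one can compute in polynomial time a vector $b\in\Lambda$ such that
\begin{enumerate}[{\rm (i)}]
\item $0\le b_j\le cK^j$ for each $j\in[1\ldots m]$, and
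\item $b+e$ is representable for each $e\in\Lambda$ with $|e_j|\le K^j$ for all $j$.
\end{enumerate}
\end{lemma}

\section{Proof of the main theorem}\label{sec:main-proof}

Most of this section is devoted to Theorem~\ref{thm:power}. We first outline the argument. We work with three scales $K\ll B\ll A$, and we construct a vector $p$ that is close to $2v(A)+v(B)$. Its last four coordinates force every representation to consist of two parts $A+x$ and $A-x$, one part $B-y$, and further parts of size $O(K)$. The small parts are just large enough to repair the first $m-1$ power sums. They are too small to affect the leading variation in the $m$th power sum, which is a multiple of $x^2-\beta y$.

\subsection{The reduction}
Fix $m\ge4$, and let $(\beta,\gamma,Y)$ be as in Lemma~\ref{lem:gap}. Let $N$ be a large multiple of $m!$ that depends only on $m$. Define
\begin{equation*}
\begin{aligned}
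\lambda&:=N(\beta Y)^m,& B&:=(m-1)\beta\lambda^{m-2},& A&:=\lambda B,\\
K&:=\bigl\lceil(B^{m-2}Y)^{1/(m-1)}\bigr\rceil,& \kappa&:=K/B.
\end{aligned}
\end{equation*}
All constants implied by $O(\cdot)$ depend only on $m$; in particular, they do not depend on $N$ once $N$ is large. We write $o(1)$ for a quantity that tends to $0$ as $N\to\infty$, uniformly in $\beta,\gamma,Y$ and in any multiset under discussion. The definitions give $Y\le K\le B$ and
\begin{equation}\label{eq:scales}
B^{m-1}=(m-1)\beta A^{m-2},\qquad \frac YB\le\kappa^{m-1}\le2^{m-1}\frac YB.
\end{equation}
Since $B\ge\lambda$, we have $\beta Y\kappa\le2N^{-1/(m-1)}$. Moreover, $K^m=\kappa^mB^m=O(\kappa YB^{m-1})$. Thus
\begin{equation}\label{eq:small}
\beta Y\kappa=o(1),\qquad K^m=o(1)\cdot A^{m-2}.
\end{equation}
Put
\[
u:=2v(A)+v(B)+\bigl(0,\ldots,0,m(m-1)A^{m-2}\gamma\bigr).
\]
This vector lies in $\Lambda$. Indeed, $m!$ divides $A$, and $(0,\ldots,0,m!)\in\Lambda$ is the $m$th finite difference of $v$.

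\begin{claim}\label{cl:expansion}
Suppose that $x^2=O(\beta Y)$ and $y=O(Y)$, and let $t:=v(A+x)+v(A-x)+v(B-y)$. Then
\begin{align*}
t_j&=u_j+O(K^j)\qquad\text{for $j\in[1\ldots m-1]$},\\
t_m&=u_m+m(m-1)A^{m-2}(x^2-\beta y-\gamma)+O(K^m).
\end{align*}
\end{claim}

\begin{proof}
For $j\le m-1$, the binomial theorem gives $t_j-u_j=O(A^{j-2}\beta Y+B^{j-1}Y)$. Here $A^{j-2}\beta\le B^{j-1}$, because $\beta\lambda^{m-2}\le B$. Also, $B^{j-1}Y\le K^{m-1}/B^{m-1-j}\le K^j$. For $j=m$, we have
\[
t_m=2A^m+B^m+m(m-1)A^{m-2}x^2-mB^{m-1}y+O(A^{m-4}\beta^2Y^2+B^{m-2}Y^2).
\]
By \eqref{eq:scales}, the coefficient of $y$ is $-m(m-1)\beta A^{m-2}$. Finally, $A^{m-4}\beta^2\le B^{m-2}$ and $B^{m-2}Y^2\le K^{m-1}Y\le K^m$.
\end{proof}

If $x^2=\gamma+\beta y$ and $|y|\le Y$, then $x^2\le2\beta Y$. By Claim~\ref{cl:expansion}, there is an integer $C_0$, depending only on $m$, such that $|u_j-t_j|\le(C_0K)^j$ for all such $x,y$ and all $j\in[1\ldots m]$. Let $b$ be the vector that Lemma~\ref{lem:absorb} provides for the integer $C_0K$, and set
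\[
p:=u+b\in\Lambda.
\]
The vector $p$ can be computed in polynomial time, and $b_j=O(K^j)$.

\begin{claim}\label{cl:complete}
If $x^2=\gamma+\beta y$ has an integer solution with $|y|\le Y$, then $p$ is representable.
\end{claim}

\begin{proof}
The integers $A+x$, $A-x$, and $B-y$ are positive. The remaining vector $p-t=b+(u-t)$ is representable by Lemma~\ref{lem:absorb}.
\end{proof}

\subsection{The parts of a representation}
For the converse, suppose that a multiset $R$ represents $p$. We measure each part $r$ by $\rho:=r/B$. By \eqref{eq:scales}, $A^{m-2}\gamma/B^m\le1/B\le\kappa^{m-1}$. Therefore
\begin{equation}\label{eq:moments}
\sum_{r\in R}\rho^j=2\lambda^j+1+O\bigl(\kappa^{\min\{j,m-1\}}\bigr)\qquad\text{for $j\in[1\ldots m]$}.
\end{equation}
Call a part \emph{large} if $r\ge A/2$, that is, if $\rho\ge\lambda/2$.

\begin{claim}\label{cl:two}
There are exactly two large parts, $A(1+\delta_1)$ and $A(1+\delta_2)$, and $\delta_1,\delta_2=o(1)$. Over the other parts, $\sum\rho^j=O(1)$ for $j\in[m-2\ldots m]$.
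\end{claim}

\begin{proof}
The last three equations in \eqref{eq:moments} give
\[
\sum_{r\in R}\rho^{m-2}(\rho-\lambda)^2=(1-\lambda)^2+O(\lambda^2\kappa^{m-2})=O(\lambda^2).
\]
All summands are nonnegative. A part that is not large has $(\rho-\lambda)^2\ge\lambda^2/4$. So these parts satisfy $\sum\rho^{m-2}=O(1)$, and then also $\sum\rho^j=O(1)$ for $j=m-1,m$. A large part $A(1+\delta)$ contributes at least $2^{2-m}\lambda^m\delta^2$, and hence $\delta=o(1)$. Now \eqref{eq:moments} with $j=m$ shows that the numbers $(1+\delta)^m$ add up to $2+o(1)$. Thus there are two of them.
\end{proof}

For $j\in[m-3\ldots m]$, define
\[
L_j:=\lambda^j\sum_{i=1}^2\bigl((1+\delta_i)^j-1\bigr),\qquad D_j:=\sum_{r\text{ not large}}\rho^j-1.
\]
Note that $m-3\ge1$. Equation \eqref{eq:moments} becomes
\begin{equation}\label{eq:LD}
L_j+D_j=O\bigl(\kappa^{\min\{j,m-1\}}\bigr).
\end{equation}
Let $z:=|D_{m-1}|+|D_m|+\kappa^{m-1}$, so that $L_{m-1}$ and $L_m$ are $O(z)$. As $\delta\to0$,
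\[
\frac{(1+\delta)^m-1}{m}-\frac{(1+\delta)^{m-1}-1}{m-1}=\frac{\delta^2}{2}+O(|\delta|^3).
\]
Summing over $\delta_1,\delta_2$ yields $\delta_1^2+\delta_2^2=O(z\lambda^{1-m})$. Furthermore,
\[
L_j=\lambda^j\bigl(j(\delta_1+\delta_2)+O(\delta_1^2+\delta_2^2)\bigr).
\]
Using this first for $j=m$ and then for $j=m-2$ and $j=m-3$, we obtain
\begin{equation}\label{eq:large}
\delta_1+\delta_2=O(z\lambda^{1-m}),\qquad L_{m-2},\,L_{m-3}=O(z/\lambda).
\end{equation}

\begin{claim}\label{cl:one}
Among the parts that are not large, one equals $B(1-w)$ with $w=o(1)$, and the others satisfy $\sum\rho^j=O(\kappa^j)$ for $j\in[m-3\ldots m]$. Moreover, $z=O(\kappa)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:two}, $z=O(1)$. Hence \eqref{eq:LD} and \eqref{eq:large} show that, over the parts that are not large, both $\sum\rho^{m-3}$ and $\sum\rho^{m-2}$ equal $1+o(1)$. The greatest of these numbers $\rho$ is at least the ratio of the second sum to the first, and its $(m-2)$th power is at most the second sum. It therefore equals $1-w$ with $w=o(1)$.

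Let $\tau_j$ be the sum of $\rho^j$ over the parts other than this one and the two large ones. Then $\tau_{m-3}=o(1)$. So each remaining $\rho$ is $o(1)$, and $\tau_{j+1}=o(1)\cdot\tau_j$. We have
\begin{equation}\label{eq:D}
D_j=-jw(1+o(1))+\tau_j,
\end{equation}
and thus $z=O(|w|+\tau_{m-1}+\kappa^{m-1})$.

Equation \eqref{eq:LD} for $j=m-2$, together with \eqref{eq:large} and \eqref{eq:D}, gives $|w|=O(\tau_{m-2}+\kappa^{m-2}+z/\lambda)$. As $\lambda$ is large, the last two estimates imply
\begin{equation}\label{eq:wz}
|w|+z=O(\tau_{m-2}+\kappa^{m-2}).
\end{equation}
Equation \eqref{eq:LD} for $j=m-3$ now gives
\[
\tau_{m-3}=O(|w|+z+\kappa^{m-3})=O(\tau_{m-2}+\kappa^{m-3}).
\]
Since $\tau_{m-2}=o(1)\cdot\tau_{m-3}$, it follows that $\tau_{m-3}=O(\kappa^{m-3})$. Each remaining $\rho$ is then $O(\kappa)$, and so $\tau_j=O(\kappa^j)$ for $j\in[m-3\ldots m]$. The bound on $z$ follows from \eqref{eq:wz}.
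\end{proof}

\subsection{Recovering the quadratic equation}
So far we have not used that the parts are integers.

\begin{claim}\label{cl:sound}
The equation $x^2=\gamma+\beta y$ has an integer solution with $|y|\le C_1Y$, where $C_1$ is a positive integer that depends only on $m$.
\end{claim}

\begin{proof}
The sum of the two large parts differs from $2A$ by the integer $A(\delta_1+\delta_2)$. Since $A=(m-1)\beta\lambda^{m-1}$, it follows from \eqref{eq:large} and Claim~\ref{cl:one} that this integer is $O(\beta\kappa)$. By \eqref{eq:small}, it is zero. Hence the large parts are $A+x$ and $A-x$ for some integer $x$, and
\begin{equation}\label{eq:pair}
L_j=j(j-1)\lambda^j(x/A)^2(1+o(1))\qquad\text{for $j=m-1,m$}.
\end{equation}
Let $y:=Bw$, which is also an integer.

By \eqref{eq:LD}, \eqref{eq:D}, and Claim~\ref{cl:one}, we have $L_m=O(|w|+\kappa^{m-1})$. By \eqref{eq:pair}, $L_{m-1}=O(L_m/\lambda)$. So \eqref{eq:LD} for $j=m-1$ gives $|w|=O(\kappa^{m-1}+|w|/\lambda)$, and therefore $|w|=O(\kappa^{m-1})=O(Y/B)$. Thus $y=O(Y)$. It also follows that $L_m=O(Y/B)$, and \eqref{eq:pair} yields
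\[
x^2=O(A^2\lambda^{-m}Y/B)=O(B\lambda^{2-m}Y)=O(\beta Y).
\]

We may now apply Claim~\ref{cl:expansion}. By Claim~\ref{cl:one}, the parts other than $A\pm x$ and $B-y$ contribute $O(K^m)$ to $p_m$, and $p_m=u_m+O(K^m)$. Consequently,
\[
m(m-1)A^{m-2}(x^2-\beta y-\gamma)=O(K^m).
\]
By \eqref{eq:small}, the integer $x^2-\beta y-\gamma$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Fix $N$ large enough for the preceding claims, and apply Lemma~\ref{lem:gap} with $C=C_1$. In case (i) of that lemma, $p$ is representable by Claim~\ref{cl:complete}. In case (ii), it is not representable by Claim~\ref{cl:sound}.
\end{proof}

\subsection{From power sums to face numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Write $d=2m+1$ with $m\ge4$. Given $p\in\Lambda$, where we may assume that $p_1\ge0$, put $G:=Mp$ and $n:=(d+1)(G_1+1)$. Note that $G_1=p_1$. The vector $\varphi(n,G)$ is computable in polynomial time. By Theorem~\ref{thm:neighbourly}, it is the $f$-vector of a $d$-polytope if $p$ is representable, and otherwise it is not the $f$-vector of any Eulerian lattice. Now apply Theorem~\ref{thm:power}.

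(ii) Take $m=4$, and let $Q$ be a 4-neighbourly 9-polytope with $f$-vector $\varphi(n,G)$. Its faces of dimension at most $7$ are simplices. By (b), each face number of a facet $F$ is a fixed linear combination of $1,g_1(F),\ldots,g_4(F)$, and $\sum_Fg_j(F)=G_j$. Hence the flag vector of $Q$ is a fixed linear function of $\varphi(n,G)$ and $G$. Taking a pyramid acts affinely on flag vectors. So there is a polynomial map $\Phi$, with rational coefficients, such that the $(d-9)$-fold pyramid over $Q$ has flag vector $\Phi(n,G)$.

For $j\in[1\ldots4]$, let $\ell_j$ be the sum of $g_j(F)$ over the 8-faces $F$. This is a linear function of the flag vector. The pyramid over $Q$ is 4-neighbourly, and its nonsimplex 8-faces are those of $Q$. Therefore $\Phi(n,G)$ satisfies
\begin{equation}\label{eq:flag}
f_0=n+d-9,\qquad f_3=\binom{n+d-9}{4},\qquad \ell_j=G_j\quad\text{for $j\in[1\ldots4]$}.
\end{equation}
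By Theorem~\ref{thm:neighbourly}, these polynomial equations hold whenever $G$ has the form \eqref{eq:G} and $n$ is large. Such pairs $(n,G)$ are Zariski dense, since $Mv(1),\ldots,Mv(4)$ are linearly independent. Thus \eqref{eq:flag} holds identically.

Given $p\in\Lambda$ with $p_1\ge0$, let $G:=Mp$ and $n:=10(G_1+1)$. If $p$ is representable, then $\Phi(n,G)$ is the flag vector of a $d$-polytope. Conversely, suppose that it is the flag vector of an Eulerian lattice. By \eqref{eq:flag} and Lemma~\ref{lem:neighbourly}(ii), the vertex numbers of its nonsimplex 8-faces give a solution of \eqref{eq:G}. Hence $p$ is representable, and Theorem~\ref{thm:power} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
By duality, we may prescribe $f_2,\ldots,f_{d-1}$ and ask for at most $n$ vertices. Take these numbers from the vector $\varphi(n,G)$ in the proof of Theorem~\ref{thm:main}(i). They include $f_{m-1}=\binom nm$, so by Lemma~\ref{lem:neighbourly} any polytope that meets the requirements has exactly $n$ vertices. Euler's relation, which $\varphi(n,G)$ satisfies because $h_d=1$, then determines $f_1$. Thus such a polytope exists if and only if $\varphi(n,G)$ is an $f$-vector.
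\end{proof}

\begin{remark}
For the vectors in Theorem~\ref{thm:neighbourly} and odd $d\ge9$, the recognition problem is NP-complete. To see that it lies in NP, we use an exchange argument of Eisenbrand and Shmonin \cite{EisShm06}. Suppose that a representation of $p$ has $s$ distinct parts, where $2^s>\prod_j(p_j+1)$. Then two disjoint nonempty sets of these parts have the same first $m$ power sums. Replacing one set by the other as often as possible lowers the number of distinct parts. So some representation has polynomially many distinct parts, and these parts with their multiplicities form a certificate.
\end{remark}

\begin{remark}\label{rem:limits}
The proof of Theorem~\ref{thm:power} uses four power sums, which accounts for the hypothesis $d\ge9$. The parity of $d$ enters through Lemma~\ref{lem:formula}. An $m$-neighbourly $(2m+2)$-polytope can have nonsimplex ridges as well as nonsimplex facets, and its $f$-vector does not separate their contributions.
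\end{remark}

\section{Proofs of the arithmetic lemmas}\label{sec:arithmetic}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
As in \cite{ManAdl78}, we encode a choice of signs by a choice of square roots modulo odd prime powers. We reduce from \textsc{Partition}, which is NP-complete \cite{Kar72}: given positive integers $a_1,\ldots,a_k$ with $k\ge2$, decide whether $\sum_i\varepsilon_ia_i=0$ for some $\varepsilon\in\{\pm1\}^k$.

Let $S:=\sum_ia_i$ and $T:=2Sk(C+3)$. Let $q_i$ be the least power of the $i$th odd prime with $q_i\ge T$, and let $\beta:=q_1\cdots q_k$. Choose an integer $t_i$ coprime to $q_i$ with $|t_i-a_iq_i/(2S)|\le1$, and put $\theta_i:=t_i\beta/q_i$. Then $\theta_i$ is a unit modulo $q_i$ and is divisible by $q_j$ for $j\ne i$. Let $\gamma\in[0\ldots\beta-1]$ be the residue of $(\sum_i\theta_i)^2$ modulo $\beta$. A unit square modulo an odd prime power has exactly two square roots. Hence the solutions of $x^2\equiv\gamma\pmod\beta$ are the integers congruent to $\sum_i\varepsilon_i\theta_i$ for some $\varepsilon\in\{\pm1\}^k$. For every $\varepsilon$,
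\begin{equation}\label{eq:approx}
\Bigl|\frac1\beta\sum_i\varepsilon_i\theta_i-\frac1{2S}\sum_i\varepsilon_ia_i\Bigr|\le\frac kT.
\end{equation}
Put $X:=k\beta/T$ and $Y:=\lceil X^2/\beta\rceil$. Since $\beta\ge T^2$, we have $X^2\ge\beta$, and so $Y\le2X^2/\beta$. The triple $(\beta,\gamma,Y)$ is computable in polynomial time.

Suppose that $\sum_i\varepsilon_ia_i=0$ for some $\varepsilon$. By \eqref{eq:approx}, the congruence has a solution with $|x|\le X$. The integer $y=(x^2-\gamma)/\beta$ then lies in $[0\ldots Y]$.

Otherwise, each number $\frac1{2S}\sum_i\varepsilon_ia_i$ is at distance at least $\frac1{2S}$ from $\Z$. By \eqref{eq:approx}, every solution has $|x|\ge\beta/(2S)-X=(C+2)X$. Thus $y>(C+2)^2Y/2-1\ge CY$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We use the finite-difference construction familiar from the Prouhet--Tarry--Escott problem. Parts equal to $0$ may be allowed, since $v(0)=0$.

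Let $j\in[1\ldots m]$ and $a\ge0$. Write $2^a=k_1\cdots k_j$, where each $k_i$ is a power of two not exceeding $2^{a/j+1}$. Consider the sums $\sum_{i\in I}k_i$ for $I\subseteq[1\ldots j]$. Let $R^+_{j,a}$ be the multiset of those with $j-|I|$ even, and let $R^-_{j,a}$ be the multiset of the others. The difference between their $i$th power sums is a $j$-fold finite difference of $r^i$. It is $0$ for $i<j$ and $j!\,2^a$ for $i=j$. Each of the two multisets has $i$th power sum $O(2^{ai/j})$.

We choose constants $c_1,\ldots,c_m\ge1$ in turn, depending only on $m$. Let $a_j$ be the least integer with $2^{a_j}>c_jK^j$. A \emph{setting of level $j$} is a choice of one of $R^+_{j,a}$ and $R^-_{j,a}$ for each $a\in[0\ldots a_j]$. By summing a geometric series, we see that the union of the chosen multisets has $i$th power sum at most $c_j'K^i$ for each $i\in[1\ldots m]$, where $c'_j$ depends only on $c_j$ and $m$.

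The \emph{default} setting chooses $R^-_{j,a}$ for $a<a_j$ and $R^+_{j,a}$ for $a=a_j$. Departing from the default leaves the first $j-1$ power sums unchanged. By binary expansion, it can change the $j$th power sum by $j!\,s$ for any integer $s\in[-2^{a_j}\ldots2^{a_j}-1]$. Take $c_j:=1+c_1'+\cdots+c_{j-1}'$, and let $b$ be the vector represented by the default settings of all $m$ levels together. Then $b$ satisfies (i) and is computable in polynomial time.

Now let $e$ be as in (ii). We adjust the levels $1,\ldots,m$ in order. Suppose that, before level $j$ is adjusted, the difference $e'\in\Lambda$ between $b+e$ and the vector currently represented has $e'_1=\cdots=e'_{j-1}=0$. Then
\[
|e'_j|\le(1+c_1'+\cdots+c_{j-1}')K^j=c_jK^j<2^{a_j}.
\]
Moreover, $j!$ divides $e'_j$. This is because $r(r-1)\cdots(r-j+1)$ is a monic polynomial of degree $j$, with no constant term, whose values at the integers are divisible by $j!$. Hence some setting of level $j$ makes the $j$th coordinate of the difference zero without altering the earlier ones. After level $m$, the vector represented is $b+e$.
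\end{proof}

\end{document}
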